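# A short proof of the van Es–Uh limit theorems for supersmooth deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Es and Uh found the limit laws of the deconvolution kernel estimators of a density, an interval probability and a distribution function under supersmooth noise. We derive all three from one change of variable and two short lemmas. The proof for the density has no truncation and no remainder term. The argument also removes the moment assumption and corrects a sign in the interval theorem.

## 1. The theorem and its background

Let $X,X_1,X_2,\dots$ be i.i.d. with density $g=f*k$, where the noise density $k$ is known and has characteristic function $\phi_k$. Let $w$ be a kernel with Fourier transform $\phi_w$, and let $h=h_n\to0$ be positive bandwidths. The estimator of Carroll and Hall [5] and Stefanski and Carroll [6], and its integral, are

$$
f_{nh}(x)=\frac1n\sum_{j=1}^n\frac1{2\pi}\int e^{it(X_j-x)}\frac{\phi_w(ht)}{\phi_k(t)}\,dt,
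\qquad F_{nh}(a,b)=\int_a^b f_{nh}(x)\,dx .
$$

We use the conditions of van Es and Uh [1].

**(W)** $\phi_w$ is bounded, real, even and supported on $[-1,1]$, with $\phi_w(0)=1$. For some $A$ and $\alpha\ge0$, $\phi_w(1-s)=As^\alpha+o(s^\alpha)$ as $s\downarrow0$.

**(K)** $\phi_k$ has no zeros, and $\phi_k(t)\sim C|t|^{\lambda_0}e^{-|t|^\lambda/\mu}$ as $|t|\to\infty$, with real constants $\lambda>1$, $\mu>0$, $\lambda_0$ and $C\neq0$.

Boundedness of $\phi_w$ is implicit in [1], where it is used in Lemma 2.9. It holds for every integrable kernel and for the sinc kernel. Put

$$
B=h^{\lambda(1+\alpha)+\lambda_0-1}e^{1/(\mu h^\lambda)},\qquad
\sigma^2=\frac{A^2\,\Gamma(\alpha+1)^2}{2\pi^2C^2}\Big(\frac\mu\lambda\Big)^{2+2\alpha},
$$

$$
L=b-a,\qquad D_n=\frac{\sqrt n}{hB}\big(F_{nh}(a,b)-EF_{nh}(a,b)\big).
$$

**Theorem 1.** *Assume (W) and (K).*

**(i) Density.** *For fixed $x$,*
$$
\frac{\sqrt n}{B}\big(f_{nh}(x)-Ef_{nh}(x)\big)\Rightarrow N(0,\sigma^2).
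$$

**(ii) Interval.** *Fix $a<b$. Then $\operatorname{Var}D_n=O(1)$. Let $u=1/(2h)$, let $u^\circ$ be a point of $(\pi/L)\mathbb Z$ nearest to $u$, and put $\gamma_n=u^{\lambda-1}(u-u^\circ)$. Then*

$$
\frac{D_n}{\sin(Lu)}\Rightarrow N(0,4\sigma^2)\qquad\text{if }|\gamma_n|\to\infty,
$$

$$
\frac{D_n}{h^{\lambda-1}}\Rightarrow N\Big(0,\ \sigma^2L^2\big(2^\lambda\gamma-(\alpha+1)\mu/\lambda\big)^2\Big)\qquad\text{if }\gamma_n\to\gamma\in\mathbb R .
$$

**(iii) Distribution function.** *Fix $b$, and let $a=a_n$ satisfy $ah^{\lambda-1}\to-\infty$. If either $a=o(hB)$ or $EX^2<\infty$, then $D_n\Rightarrow N(0,\sigma^2)$.*

Part (i) is the main density theorem of [1], Theorem 1.5. Part (ii) is Theorem 1.6 and Corollary 1.7 there. Their conditions A1\*, A2\* and A3\* say that $|\gamma_n|\to\infty$, $\gamma_n\to0$ and $\gamma_n\to\gamma\ne0$, respectively. Part (iii) is Theorem 1.8. The results for normal noise, 1.1–1.4, are special cases. Two constants printed in [1] need correcting; see Section 5.

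### Previous proofs

Asymptotic normality with a random, studentizing normalization is due to Zhang [7], Fan [8] and Fan and Liu [9]. The deterministic normalization and the explicit variance are due to [1]. I know two routes to them.

1. The general proof in [1] cuts the Fourier integral at $\varepsilon/h$, replaces $\phi_k$ by its asymptotic form, and replaces each summand by a cosine. This leaves three remainders, each needing its own variance estimate. One of these estimates uses $EX^2<\infty$. The cosine is handled by proving that $(X-x)/h$ becomes uniformly distributed modulo $2\pi$. The interval theorem needs a further trigonometric expansion and a parity argument. The later papers [3, 4] keep the moment assumption, and [4] starts from the same three remainders.

2. For the density estimator with the sinc kernel and symmetric stable noise, van Es and Uh [2] avoid moments. They treat the rescaled frequency as a random variable and approximate it by an exponential variable with error $O(h^\lambda)$. They then apply a joint equidistribution lemma. They suggest that the moment condition might be inessential in general. Uh's thesis [10] is cited there for more general kernels.

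### What is new

We write each summand *exactly* as $\operatorname{Re}[e^{i(X_j-x)/h}z_n(X_j)]$, keeping the true $\phi_k$ inside the amplitude $z_n$. The central limit theorem then needs only bounded pointwise convergence of $z_n$, and one majorant, valid at all frequencies, provides this. The three remainders of the first route, the error rates of the second, and the equidistribution lemmas of both become unnecessary.

The hypotheses also weaken. Parts (i) and (ii) need no moments. For (iii), [1] assumes both $EX^2<\infty$ and $a=o(e^{(1-\delta)/(\mu h^\lambda)})$ for some $\delta\in(0,1)$. Either assumption alone suffices here.

Two ideas are borrowed. The change of variable is the usual one in Laplace's method, and it appears in [1, Lemma 2.9] and [2]. Removing the endpoint $a$ in (iii) by the Riemann–Lebesgue lemma follows [1, Lemmas 2.4 and 2.8]. No result of those papers is used.

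Besides dominated convergence and Chebyshev's inequality, Theorem 1 uses two textbook facts.

* **Riemann–Lebesgue.** If $\psi\in L^1(\mathbb R)$, then $\int e^{isy}\psi(y)\,dy\to0$ as $|s|\to\infty$.
* **Lindeberg, bounded case.** Suppose $\xi_{n1},\dots,\xi_{nn}$ are i.i.d. and centred, $|\xi_{nj}|\le\varepsilon_n\to0$, and $n\operatorname{Var}\xi_{n1}\to\tau^2\ge0$. Then $\sum_j\xi_{nj}\Rightarrow N(0,\tau^2)$.

## 2. Two lemmas

Throughout, $n$ is large and $M$ denotes a constant that may change from line to line. Put

$$
T=\frac1h,\qquad \rho=\frac\mu\lambda h^{\lambda-1},\qquad q(t)=\frac{\phi_w(ht)}{\phi_k(t)} .
$$

Since $\lambda>1$, we have $\rho\to0$. The variables $t$ and $v>0$ are always related by

$$
t=T-\rho v .
$$

Define $m_n(v)=\rho\,q(t)/(\pi B)$ when $t>0$, and $m_n(v)=0$ otherwise. Define also

$$
m(v)=c\,v^\alpha e^{-v},\qquad c=\frac{A}{\pi C}\Big(\frac\mu\lambda\Big)^{1+\alpha},\qquad I=\int_0^\infty m(v)\,dv=c\,\Gamma(\alpha+1).
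$$

Thus $\sigma^2=I^2/2$.

**Lemma 1.** *For $v>0$ we have $m_n(v)\to m(v)$ and $|m_n(v)|\le Mv^\alpha e^{-v/(2\lambda)}$, with $M$ independent of $n$ and $v$.*

*Proof.* Let $s=t/T=1-(\mu/\lambda)h^\lambda v$. For $t>0$, the definitions give

$$
m_n(v)=\frac{\mu}{\pi\lambda}\left[\frac{\phi_w(s)}{h^{\lambda\alpha}}\right]\left[\frac{T^{\lambda_0}e^{-T^\lambda/\mu}}{\phi_k(t)}\right].
$$

By (W), the first bracket tends to $A(\mu v/\lambda)^\alpha$ and has modulus at most $Mv^\alpha$. For the second, put

$$
\Delta=\frac{T^\lambda-t^\lambda}{\mu}=v\,\frac{1-s^\lambda}{\lambda(1-s)}\ \ge\ \frac v\lambda . \tag{1}
$$

For fixed $v$ we have $s\to1$, $t\to\infty$ and $\Delta\to v$. By (K), the second bracket therefore tends to $e^{-v}/C$.

Since $\phi_k$ is continuous and has no zeros, (K) also gives $1/|\phi_k(t)|\le M(1+t^\lambda)^{-r}e^{t^\lambda/\mu}$ for all $t\ge0$, where $r=\lambda_0/\lambda$. So the second bracket has modulus at most

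$$
M\Big(\frac{1+T^\lambda}{1+t^\lambda}\Big)^{r}e^{-\Delta}\le M(1+\mu\Delta)^{|r|}e^{-\Delta}\le Me^{-\Delta/2}\le Me^{-v/(2\lambda)} .\qquad\square
$$

We say that $z_n\to z$ *boundedly* if $z_n\to z$ pointwise and $\sup_{n,y}|z_n(y)|<\infty$.

**Lemma 2.** *Let measurable functions $z_n:\mathbb R\to\mathbb C$ converge boundedly to $z$. Let $H_n(y)=\operatorname{Re}[\omega_ne^{iTy}z_n(y)]$, where the $\omega_n$ are constants of modulus one. Then*

$$
\frac1{\sqrt n}\sum_{j=1}^n\big(H_n(X_j)-EH_n(X)\big)\Rightarrow N\big(0,\tfrac12E|z(X)|^2\big).
$$

*Proof.* Put $\zeta_n=\omega_ne^{iTX}z_n(X)$. For $p=1,2$, dominated convergence and Riemann–Lebesgue give

$$
|E\zeta_n^p|\le E|z_n(X)^p-z(X)^p|+\Big|\int e^{ipTy}z(y)^pg(y)\,dy\Big|\to0 .
$$

Hence

$$
\operatorname{Var}H_n(X)=\tfrac12E|\zeta_n|^2+\tfrac12\operatorname{Re}E\zeta_n^2-(\operatorname{Re}E\zeta_n)^2\to\tfrac12E|z(X)|^2 .
$$

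The $H_n$ are uniformly bounded, so Lindeberg's theorem applies. $\square$

## 3. The density: proof of (i)

Use $q(-t)=\overline{q(t)}$ to fold the integral onto $[0,T]$, and substitute $t=T-\rho v$. This gives

$$
\frac{f_{nh}(x)}B=\frac1n\sum_{j=1}^n\operatorname{Re}\big[e^{iT(X_j-x)}z_n(X_j)\big],
\qquad z_n(y)=\int_0^\infty e^{-i\rho v(y-x)}m_n(v)\,dv . \tag{2}
$$

Since $\rho\to0$, Lemma 1 and dominated convergence show that $z_n\to I$ boundedly. Lemma 2 gives the limit $N(0,I^2/2)=N(0,\sigma^2)$. $\square$

## 4. The integrated estimator: proof of (ii) and (iii)

Integration over $x\in[a,b]$ replaces $e^{it(y-x)}$ by $e^{it(y-b)}(e^{itL}-1)/(it)$. Because of the factor $1/t$, we set aside the frequencies $t\le1$. The same substitution gives

$$
\frac{F_{nh}(a,b)}{hB}=\frac1n\sum_{j=1}^n\Big(\operatorname{Re}\big[-ie^{iT(X_j-b)}z_n(X_j)\big]+\frac{R_n(X_j)}{hB}\Big),
$$

where now

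$$
z_n(y)=\int_0^\infty e^{-i\rho v(y-b)}\,(e^{itL}-1)\,\tilde m_n(v)\,dv,\qquad \tilde m_n(v)=\frac Tt\,m_n(v)\,\mathbf 1_{\{t>1\}}, \tag{3}
$$

$$
R_n(y)=\frac1\pi\operatorname{Re}\int_0^1e^{it(y-b)}\,\frac{e^{itL}-1}{it}\,q(t)\,dt .
$$

For $t>1$ we have $1\le T/t\le1+\rho v$. Lemma 1 therefore gives

$$
\tilde m_n(v)\to m(v),\qquad |\tilde m_n(v)|\le M(1+v)v^\alpha e^{-v/(2\lambda)} . \tag{4}
$$

In particular, $\tilde m_n\to m$ in $L^1$, and the $z_n$ are uniformly bounded.

On $[0,1]$, $q$ is bounded uniformly in $n$. Hence $|R_n|\le ML$ and $|R_n'|\le M$, with $M$ independent of $a$ and $b$. The second bound gives $|R_n(X)-R_n(0)|\le M|X|$. So the contribution of $R_n$ to $D_n$ is centred and has variance at most

$$
M\min(L^2,EX^2)/(hB)^2 . \tag{5}
$$

Note that $B$ grows faster than every power of $1/h$.

**Proof of (iii).** Under either hypothesis, (5) tends to zero. By (3),

$$
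z_n(y)=e^{iTL}\int_0^\infty e^{-i\rho v(y-a)}\tilde m_n(v)\,dv-\int_0^\infty e^{-i\rho v(y-b)}\tilde m_n(v)\,dv .
$$

Replacing $\tilde m_n$ by $m$ changes each integral by at most $\|\tilde m_n-m\|_1\to0$. The first integral then tends to $0$ by Riemann–Lebesgue, since $\rho(y-a)\to\infty$. The second tends to $I$. Thus $z_n\to-I$ boundedly, and Lemma 2 gives the limit $N(0,\sigma^2)$. $\square$

**Proof of (ii).** Boundedness of $z_n$ and (5) give $\operatorname{Var}D_n=O(1)$. By (5), the contribution of $R_n$ stays negligible after division by any quantity of modulus at least $h^{\lambda-1}$. It remains to examine the factor $e^{itL}-1$ in (3).

*Case $\gamma_n\to\gamma$.* Since $T=2u$ and $2Lu^\circ\in2\pi\mathbb Z$,

$$
e^{itL}=\exp\big\{iLh^{\lambda-1}(2^\lambda\gamma_n-\mu v/\lambda)\big\}.
$$

So $(e^{itL}-1)/h^{\lambda-1}$ tends to $iL(2^\lambda\gamma-\mu v/\lambda)$ and has modulus at most $M(1+v)$. By (4) and dominated convergence,

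$$
\frac{z_n}{h^{\lambda-1}}\to iL\int_0^\infty\Big(2^\lambda\gamma-\frac{\mu v}\lambda\Big)m(v)\,dv
=iLI\Big(2^\lambda\gamma-\frac{(\alpha+1)\mu}\lambda\Big)
$$

boundedly. Lemma 2 gives the stated limit.

*Case $|\gamma_n|\to\infty$.* Put $S=\sin(Lu)$. Since $L|u-u^\circ|\le\pi/2$, we have $|S|\ge2L|u-u^\circ|/\pi$, so $|S|/h^{\lambda-1}\to\infty$. From $e^{iTL}-1=2ie^{iLu}S$ we get

$$
\Big|\frac{e^{itL}-1}{e^{iLu}S}-2i\Big|=\frac{|e^{itL}-e^{iTL}|}{|S|}\le\frac{L\rho}{|S|}\,v,\qquad\text{where }\frac{L\rho}{|S|}\to0 .
$$

By (4), $z_n/(e^{iLu}S)\to2iI$ boundedly. Lemma 2, with $e^{iLu}$ absorbed into $\omega_n$, gives the limit $N(0,4\sigma^2)$. $\square$

This completes the proof of Theorem 1.

## 5. Two corrections to the printed statements

**The factor $C^{-2}$.** The variances in Theorems 1.5, 1.6 and 1.8 of [1] omit this factor. It matters, for example, when $\phi_k(t)=\frac12(e^{-t^2/2}+e^{-t^2})$, where $C=\frac12$. For the density estimator, the correct factor already appears in [3, 4].

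**The sign under A3 and A3\*.** Theorems 1.2(c) and 1.6(c) of [1] have, in our notation, the factor $(2^\lambda|\gamma|+(\alpha+1)\mu/\lambda)^2$. This agrees with Theorem 1 when $\gamma<0$. When $\gamma>0$, the two terms must be subtracted. The minus sign is present at the end of the proof of Lemma 2.2 in [1], but not in the statement of that lemma.

For example, take standard normal noise, the sinc kernel, $L=\pi$ and $u=n+1/(4n)$. Then $\gamma=1/4$, and Theorem 1 shows that $D_n/h\to0$ in probability. The printed formula gives limit variance $2$.

## 6. A by-product: exponents $\lambda\le1$

This section is not needed for Theorem 1. It shows that identity (2) also covers the remaining exponents.

**Theorem 2.** *Assume (W), and assume (K) with $0<\lambda\le1$ in place of $\lambda>1$. Fix $x$ and put $U_n=\sqrt n\,(f_{nh}(x)-Ef_{nh}(x))/B$.*

**(a)** *If $\lambda=1$, then*
$$
U_n\Rightarrow N\Big(0,\ \sigma^2\,E\big[(1+\mu^2(X-x)^2)^{-\alpha-1}\big]\Big).
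$$

**(b)** *If $\lambda<1$ and $nh^{1-\lambda}\to\infty$, then, with $g$ the continuous version of the density,*
$$
\sqrt\rho\,U_n\Rightarrow N\big(0,\ \pi c^2\,2^{-2\alpha-1}\Gamma(2\alpha+1)\,g(x)\big).
$$

Part (a) contains the Cauchy theorem [1, Theorem 1.9], whose printed limit mean $1$ should be $0$. For the sinc kernel and symmetric stable noise, [2] proves (a), and proves (b) under the stronger conditions $\lambda>1/3$ and $nh\to\infty$.

*Proof.* Lemma 1 used $\lambda>1$ only for the inequality in (1). For $\lambda\le1$, concavity gives $1-s^\lambda\ge\lambda(1-s)$, so $\Delta\ge v$. The lemma therefore holds with majorant $Mv^\alpha e^{-v/2}$. Write $\hat m(\eta)=\int_0^\infty e^{-i\eta v}m(v)\,dv=I(1+i\eta)^{-\alpha-1}$, and define $\hat m_n$ by the same integral with $m_n$.

(a) Here $\rho=\mu$, so in (2) we have $z_n(y)\to\hat m(\mu(y-x))$ boundedly. Apply Lemma 2.

(b) Here $\rho\to\infty$ and $T/\rho\to\infty$. The density $g$ is bounded and continuous because $\phi_k$ is integrable. Let $H_n(X_j)$ be the $j$th summand in (2). Substituting $\eta=\rho(y-x)$ gives

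$$
\rho\,EH_n(X)^2=\frac12\int\Big(|\hat m_n(\eta)|^2+\operatorname{Re}\big[e^{2i\eta T/\rho}\hat m_n(\eta)^2\big]\Big)g(x+\eta/\rho)\,d\eta .
$$

By Lemma 1 and Plancherel's theorem, $\hat m_n\to\hat m$ in $L^2$. Hence $\hat m_n(\eta)^2g(x+\eta/\rho)\to\hat m(\eta)^2g(x)$ in $L^1$. The oscillating term vanishes by Riemann–Lebesgue, so

$$
\rho\,EH_n(X)^2\to\tfrac12\,g(x)\int|\hat m|^2=\pi g(x)\int_0^\infty m^2,
$$

which is the stated variance.

Next, $Ef_{nh}(x)=\frac1{2\pi}\int e^{-itx}\phi_w(ht)\phi_f(t)\,dt=O(T)$, where $\phi_f$ is the characteristic function of $f$. Thus $\sqrt\rho\,EH_n(X)=O(\sqrt\rho\,T/B)\to0$. Finally, the centred summands of $\sqrt\rho\,U_n$ are bounded by $M\sqrt{\rho/n}\to0$, so Lindeberg's theorem applies. $\square$
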